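\documentclass[]{amsart}
\usepackage[]{amsmath, amsthm, amsfonts, amssymb}

\newcommand {\C} {{\mathbb C}}
\newcommand {\R} {{\mathbb R}}
\newcommand {\Z} {{\mathbb Z}}
\newcommand {\Q} {{\mathbb Q}}
\newcommand {\PP} {{\mathbb P}}
\newcommand {\D} {{\mathcal D}}
\newcommand {\F} {{\mathcal F}}
\newcommand {\OO} {{\mathcal O}}
\newcommand {\X} {{\mathcal X}}
\newcommand {\rd}[1] {\lfloor #1\rfloor}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\mult}{mult}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{rmk}[subsection]{Remark}
\newtheorem{ex}[subsection]{Example}

\begin{document}
\title{The dual complex of a Calabi-Yau pair without maximal intersection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

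\begin{abstract}
We prove that the dual complex of a log Calabi-Yau pair is collapsible if
the non-klt locus is the support of a nef and big divisor and the pair does
not have maximal intersection. Consequently, the dual complex of every log
Calabi-Yau pair is either collapsible or a finite quotient of one with maximal
intersection. We also obtain contractibility theorems for log canonical
complete intersection singularities and for degenerations of Calabi-Yau
hypersurfaces.
\end{abstract}

Given a log canonical pair $(X,\Delta)$, the {\em dual complex}
$\D(X,\Delta)$ records how the coefficient one components of the boundary
meet on a dlt modification. It is well defined up to PL homeomorphism
\cite{dfkx}, and we call it {\em collapsible} if it has a triangulation which
collapses to a point. The pair is {\em log Calabi-Yau} if $X$ is projective and
$K_X+\Delta\sim_\Q 0$. It has {\em maximal intersection} if
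$\dim\D(X,\Delta)=\dim X-1$.

The rational cohomology of a dual complex is a weight zero part, so it can be
bounded by coherent cohomology, as in the work of Arapura, Bakhtary and
W{\l}odarczyk \cite{abw}. Such bounds do not determine the homotopy type.
Stepanov \cite{step} asked whether rational singularities have contractible
dual complexes, and the answer is no \cite{payne, kk}. It is yes for klt
singularities, by a theorem of de Fernex, Koll\'ar and Xu \cite{dfkx}, recently
extended by Burke \cite{burke}. At the next level, that of log Calabi-Yau
pairs, Koll\'ar and Xu \cite[Question 4]{kx} ask whether $\D(X,\Delta)$ is
always a finite quotient of a sphere. They prove this for $\dim X\le 4$, and
for simple normal crossing pairs of dimension $5$. In general they control the
rational homology and the profinite completion of the fundamental group, and
they single out torsion in the integral homology as a problem which their
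methods do not reach. Further cases were settled by Mauri \cite{mauri} for
certain Mori fibre spaces, and by Mauri and Moraga \cite{mm} under a bound on
the birational complexity.

Our main result (theorem~\ref{thm:main}) holds in all dimensions. In the
projective case it says that {\em if the non-klt locus of a log Calabi-Yau pair
is the support of a nef and big divisor, then either the pair has maximal
intersection or its dual complex is collapsible}. In the second case the
complex is a PL ball whenever it is a PL manifold. The hypothesis holds for
every log canonical reduced anticanonical divisor on a klt Fano variety.
Koll\'ar and Xu obtained collapsibility in this setting when $\Delta$ has a
fractional part \cite[22]{kx}, by running the minimal model program for
$K_X+\rd\Delta$. That program does nothing when $\Delta$ is reduced, which is
the essential case here. The theorem has the following consequences.
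\begin{enumerate}
\item The dual complex of an arbitrary log Calabi-Yau pair is either
collapsible, or a finite quotient of the dual complex of a pair with reduced
boundary and maximal intersection.
\item An isolated log canonical complete intersection singularity has a
contractible dual complex unless it is of maximal type. The bound of
\cite{abw} gives only $\Q$-acyclicity.
\item A degeneration of Calabi-Yau hypersurfaces in projective space has a
contractible essential skeleton unless it is maximal. The same holds for simply
connected anticanonical divisors in weak Fano manifolds.
\end{enumerate}
By (1), a counterexample to the question of Koll\'ar and Xu up to homotopy, or
one which is a PL manifold, must come from a pair of maximal intersection. We do
not settle the question for those pairs. Nor do we determine the PL type of our
collapsible complexes when they are not manifolds.

The proof uses the fact that the minimal strata have positive dimension, so that
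divisors have degrees on them. We attach to each stratum the largest such degree
that can be extracted from a polarization. These numbers are concave in the
polarization, and for a general polarization they order the faces of the dual
complex into a collapse. The concavity is in the spirit of Okounkov
\cite{okounkov}, and the ordering is modelled on the line shellings of
Bruggesser and Mani \cite{bm} and on discrete Morse theory \cite{forman}. The
main new step is proposition~\ref{prop:move}, which moves a degree from one
minimal stratum to another. It relies on Koll\'ar's theory of $\PP^1$-links.

\section{Models and their minimal strata}

We use the terminology of \cite{kollar}. The ground field $k$ is either $\C$ or
the function field of a complex variety. The second case is needed only for
corollary~\ref{cor:dichotomy}, and the minimal model program applies to it by
spreading out. Varieties and strata are irreducible over $k$, but need not be
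geometrically irreducible. Divisors have rational coefficients, and $\sim$
denotes $\Q$-linear equivalence.

Fix an affine variety $T$ and a closed point $t\in T$. The reader may at first
take $T=\Spec k$. Our varieties $V$ are projective over $T$, and $V_t$ is the
fibre over $t$. The words ample, nef and big are understood over $T$.

The {\em strata} of a dlt pair $(V,\Delta)$ are $V$ itself and the irreducible
components of intersections of components of $\rd\Delta$. Each stratum is normal
and carries a dlt pair by adjunction, whose strata are those of $(V,\Delta)$ that
it contains \cite[4.16, 4.19]{kollar}. A {\em model} of a log canonical pair
$(V,\Delta)$ is a projective birational morphism $\pi:\tilde V\to V$ from a smooth
variety, such that the crepant pullback $\tilde\Delta$ has simple normal crossing
support. Its strata are defined in the same way, using the coefficient one part
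$\tilde\Delta^{=1}$.

We quote two theorems. The first is \cite[4.40]{kollar}.

\begin{thm}[Koll\'ar]\label{thm:link}
Let $(W,\Delta)$ be dlt with $K_W+\Delta\sim 0$, and let $g:W\to S$ be a
projective surjection with connected fibres. Given $s\in S$, let $Z$ be minimal
among the strata whose image contains $s$. Then every stratum whose image
contains $s$ contains a stratum which is $\PP^1$-linked to $Z$, and in
particular birational to $Z$ over $S$.
\end{thm}

The second collects \cite[Theorems 2, 3, 4]{dfkx}. We write $\D(E)$ for the dual
complex of a simple normal crossing divisor $E$, with multiplicities ignored.

\begin{thm}[de Fernex, Koll\'ar, Xu]\label{thm:dfkx}
Let $k=\C$, and let $E$ be a divisor with simple normal crossing support on a
smooth variety.
\begin{enumerate}
\item[(a)] If $E$ is the preimage of $\rd\Delta$ in a projective resolution of a
dlt pair $(Y,\Delta)$, then $\D(E)$ is homotopy equivalent to $\D(Y,\Delta)$.
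\item[(b)] If $E$ is a fibre of a resolution of a klt variety, or a fibre of a
projective morphism to a smooth curve with rationally connected general fibre,
then $\D(E)$ is contractible.
\end{enumerate}
\end{thm}

The three lemmas which follow are well known.

\begin{lemma}\label{lemma:dlt}
Let $\tilde V\to V$ be a log resolution of a log canonical pair $(V,\Delta)$.
There is a $\Q$-factorial dlt modification $W\to V$ and a birational contraction
$\tilde V\dashrightarrow W$, which is an isomorphism at the generic point of
every stratum of $\tilde V$ and induces a bijection on strata.
\end{lemma}

\begin{proof}
This is the argument of \cite[Lemma 11]{kx}. Let $N$ be the union of the
exceptional divisors whose coefficient in $\tilde\Delta$ is less than $1$.
Raise these coefficients to $1-\epsilon$ and run the minimal model program over
$V$. It contracts $N$, changes nothing outside $N$, and creates no log canonical
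centres. No stratum lies in $N$.
\end{proof}

Fix an integer $d>0$. We call a dlt pair $(V,\Delta)$ {\em admissible} if
$K_V+\Delta\sim 0$, the fibre $V_t$ is connected, and every minimal stratum lies
in $V_t$ and has dimension $d$. An {\em end} of $V$, or of a model of $V$, is a
stratum of dimension $d$. Thus if $(V,\Delta)$ is klt, the only end of a model is
the model itself.

\begin{lemma}\label{lemma:ends}
Let $(V,\Delta)$ be admissible. All strata of a model have dimension at least $d$.
Under a morphism from one model to another, or to $V$, every end maps
birationally onto an end, and every end of the target is obtained in this way.
\end{lemma}

\begin{proof}
A stratum of codimension $r$ is the centre of a monomial valuation with $r$
rationally independent weights. This valuation has log discrepancy zero and
rational rank $r$, and its residue field is the function field of the stratum.
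Conversely, on $V$ and on every model, a quasi-monomial valuation of log
discrepancy zero is monomial along a stratum, whose codimension is at least the
rational rank. Hence the largest codimension of a stratum is always
$\dim V-d$, and the ends are exactly the centres of such valuations of
rank $\dim V-d$.
\end{proof}

\begin{lemma}[Izumi's inequality]\label{lemma:izumi}
Let $W$ be normal and $\Q$-factorial, of dimension at least two, with $W_t$
connected. Let $Z\subsetneq W$ be a subvariety of $W_t$, let $E$ be a prime
divisor meeting $W_t$, and let $M$ be a divisor. Then $\mult_E G$ is bounded as
$G$ ranges over the effective divisors with $G\sim M$ and $Z\not\subset \Supp G$.
\end{lemma}

\begin{proof}
If $W=W_t$, intersect with a power of an ample divisor. Otherwise pull back to a
resolution on which the fibre is a divisor, with components $\Phi_j$, such that
$\Phi_1$ has centre $Z$. Then $\mult_{\Phi_1}G=0$. Let $C_j\subset\Phi_j$ be a curve
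cut out by general members of a fixed very ample system. For a prime divisor
$P\ne\Phi_j$,
$$(\mult_PG)\,(P\cdot C_j)\le M\cdot C_j-(\mult_{\Phi_j}G)\,(\Phi_j\cdot C_j),$$
and $P\cdot C_j>0$ if $P$ meets $\Phi_j$. As the fibre is connected, the bound
propagates from $\Phi_1$ to all the $\Phi_j$, and then to $E$.
\end{proof}

\section{Degrees on minimal strata}

Throughout this section $(V,\Delta)$ is admissible and $L$ is a $\Q$-Cartier
divisor on $V$. Let $M$ be a nef divisor on a model $\pi:\tilde V\to V$. We write
$M\prec L$ if $\pi^*L-M$ is big. The ends of $\tilde V$ lie over $t$, so they are
projective, and for an end $Z$ we can put
$$\deg_Z M=(M^d\cdot Z)^{1/d}.$$
By lemma~\ref{lemma:ends}, we are free to pull $M$ back to a higher model and lift
$Z$ to an end of it. We may also add a small ample divisor to $M$: this preserves
$M\prec L$ and does not decrease the degree. Define
$$\Psi(V,L)=\sup \deg_Z M,$$
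where the supremum is over all models, all nef $M\prec L$ and all ends $Z$.
If $L$ is big this lies in $[0,\infty]$, and otherwise it is $-\infty$.
Clearly $\Psi(V,L)$ is homogeneous of degree one in $L$, and it does not decrease
when an effective divisor is added to $L$. If $L$ is ample, it is positive, as we
see by taking $M=\frac12\pi^*L$.

The next proposition shows that in this supremum we can prescribe where the end
lies.

\begin{prop}\label{prop:move}
Let $M\prec L$ be nef on a model $\tilde V$, let $Z$ be an end, and let $E$ be a
component of $\tilde\Delta^{=1}$ meeting $\tilde V_t$. Then there are a model
$\hat V$ dominating $\tilde V$, a nef divisor $M'\prec L$ on $\hat V$, and an end
$Z'$ contained in the birational transform of $E$, such that
$$\deg_{Z'}M'\ge\deg_ZM.$$
\end{prop}

\begin{proof}
The plan is to subtract multiples of $E$ from $M$ for as long as this has no effect
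near $Z$. When we are forced to stop, theorem~\ref{thm:link} will supply $Z'$.

We can assume that $\tilde V$ is a log resolution, that $M$ is ample, and that
$Z\not\subset E$. Let $(W,\Delta_W)$ be given by lemma~\ref{lemma:dlt}. We keep the
names $Z$ and $E$ for the corresponding strata of $W$, and let $M_W$ be the
pushforward of $M$. Then
$$M_W\sim A+G,$$
with $A$ ample and $G$ effective and containing no stratum. To see this, take a
small ample $A$ on $W$, subtract its birational transform from $M$, and push forward
a general effective divisor equivalent to the difference.

Put $L_s=M_W-sE$. By lemma~\ref{lemma:izumi} there is a rational $b>0$ such that
every effective divisor equivalent to $L_b$ contains $Z$. For small $\delta>0$ and
$0\le s\le b$,
$$\delta L_s\sim K_W+(\Delta_W-\delta sE+\delta G+\delta A).$$
For a general choice of $A$ in its class, the boundary on the right is dlt. It has
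an ample summand, so \cite[1.1.5, 3.9.2]{bchm} applies and gives the following.
The set $I$ of $s\in[0,b]$ for which $L_s$ is pseudoeffective is a finite union of
closed intervals with rational endpoints. For each of these intervals there is a
birational contraction $W\dashrightarrow W_j$ which is a good minimal model, in the
weak sense, of every $L_s$ in that interval. Choose a common log resolution $\hat V$
of $\tilde V$, $W$ and all the $W_j$, with maps $p$ to $\tilde V$ and $q$ to $W$. Then
$$q^*L_s=M_s+F_s\qquad(s\in I),$$
where $M_s$ is the pullback of a semiample divisor on $W_j$, and $F_s\ge0$ is
exceptional over $W_j$. For rational $s$, the divisor $F_s$ is the asymptotic fixed
part of $q^*L_s$, so $F_s\le B$ for every effective $B\sim q^*L_s$. The coefficients
of $F_s$ are continuous and piecewise affine in $s$, with rational data.

Lift $Z$ to an end $\hat Z$ of $\hat V$, and let $\hat E$ be the birational transform
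of $E$. By the negativity lemma, $q^*M_W=p^*M+F$ with $F\geq 0$. The support of $F$
does not contain $\hat Z$, since $\tilde V\dashrightarrow W$ is an isomorphism at the
generic point of $Z$. As $p^*M$ is semiample, $F_0\le F$. So $F_0$ does not contain
$\hat Z$, and $(M_0-p^*M)|_{\hat Z}$ is effective. Both divisors are nef, hence
\begin{equation}\label{eq:start}
\deg_{\hat Z}M_0\ge\deg_ZM.
\end{equation}

Now let
$$N_s=M_0-M_s=F_s+s\,q^*E-F_0,$$
which is effective. Let $J$ be the set of $s\in I$ for which $\Supp N_s$ is disjoint
from $\hat Z$. It is closed and contains $0$, and its largest element $c$ is
rational. Since $F_c\le N_c+F_0$ does not contain $\hat Z$, we have $c<b$. Put
$M'=M_c$. By \eqref{eq:start} and the definition of $J$,
$$\deg_{\hat Z}M'=\deg_{\hat Z}M_0\ge\deg_ZM.$$
Also $M'\prec L$. Indeed, the pullback of $L$ to $W$ exceeds $M_W$ by the pushforward
of a big divisor, and $q^*M_W-M'$ is effective.

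Let $g:\hat V\to S$ be the morphism with connected fibres defined by $M'$, so that
$M'\sim g^*A_S$ with $A_S$ ample. We claim that
\begin{equation}\label{eq:meet}
g(\hat E)\cap g(\hat Z)\neq\emptyset.
\end{equation}
Suppose not, and take $m$ large and divisible, with $s=c+1/m\le b$. The sections of
$mA_S$ vanishing on $g(\hat E)$ have no common zero on $g(\hat Z)$. So for every
$z\in\hat Z$ there is a divisor $B\in|mM'|$ which contains $\hat E$ but not $z$. Then
$B+mF_c$ is the pullback of a member of $|mL_c|$ containing $E$. Therefore
$B+mF_c-q^*E$ is an effective divisor equivalent to $m\,q^*L_s$. It follows that
$s\in I$, and that $mF_s\le B+mF_c-q^*E$. Equivalently,
$$mN_s\le B+mN_c.$$
Thus $\Supp N_s$ misses $z$. As $z$ was arbitrary, $s\in J$, contrary to the choice of
$c$. This proves \eqref{eq:meet}.

The morphism $g$ factors through one of the $W_j$. Since $K_W+\Delta_W\sim0$, the
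pushforward of $\Delta_W$ makes $W_j$ a log canonical pair crepant to $(W,\Delta_W)$.
Apply lemma~\ref{lemma:dlt} to $\hat V\to W_j$. We get a dlt pair with trivial log
canonical class which maps to $S$, and whose strata are birational over $S$ to those
of $\hat V$, compatibly with inclusions. The stratum $\hat Z$ is minimal by
lemma~\ref{lemma:ends}. Theorem~\ref{thm:link}, applied at a point of the intersection
\eqref{eq:meet}, gives a stratum $Z'\subset\hat E$ birational to $\hat Z$ over $S$. It
is an end, and $\deg_{Z'}M'=\deg_{\hat Z}M'$ because $M'$ is pulled back from $S$.
\end{proof}

\begin{cor}\label{cor:concave}
If $L_1$ and $L_2$ are big, then
$$\Psi(V,L_1+L_2)\ge\Psi(V,L_1)+\Psi(V,L_2).$$
\end{cor}

\begin{proof}
Take nef divisors $M_i\prec L_i$ and ends $Z_i$ on a common model. We first arrange
that $Z_1=Z_2$. If $(V,\Delta)$ is klt, this holds already. Otherwise let $E$ be the
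exceptional divisor of the blowup of $Z_2$, or $Z_2$ itself if it is a divisor. It has
coefficient one. The proposition replaces $(M_1,Z_1)$ by $(M_1',Z')$, with no smaller
degree, where $Z'$ maps into $Z_2$. By lemma~\ref{lemma:ends}, $Z'$ is a lift of $Z_2$.

Now $M_1'+M_2\prec L_1+L_2$, and the Khovanskii-Teissier inequality
\cite[1.6.3]{laz} gives
$$\deg_{Z'}(M_1'+M_2)\ge\deg_{Z'}M_1'+\deg_{Z'}M_2\ge\deg_{Z_1}M_1+\deg_{Z_2}M_2.$$
(If $k\neq \C$, apply the inequality on the conjugate components of $Z'_{\bar k}$.)
\end{proof}

Next we compare $V$ with a component of its boundary. The parameters $s$ and $u$ below
are rational.

\begin{lemma}\label{lemma:restrict}
Let $D$ be a $\Q$-Cartier component of $\rd\Delta$, and assume that the pair induced
on $D$ is admissible. Put $\psi(s)=\Psi(D,(L-sD)|_D)$.
\begin{enumerate}
\item[(a)] If $L$ is ample, then $\psi(0)\le\Psi(V,L)$.
\item[(b)] $\Psi(V,L)\le\sup_{s\ge0}\psi(s)$.
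\item[(c)] For every $u>0$,
$$\Psi(V,L)\le\max\Big\{\Psi(V,L-uD),\ \sup_{0\le s\le u}\psi(s)\Big\}.$$
\end{enumerate}
\end{lemma}

\begin{proof}
Note that the birational transform of $D$ in a model of $V$ is a model of $D$, and that
its ends are the ends of the ambient model which it contains.

For (a), let $M\prec L|_D$ be ample on a model $\tilde D$ of $D$. For small $\epsilon>0$
and large divisible $m$, the free system $|mM|$ is the moving part of the pullback of a
subsystem of $|m(1-\epsilon)L|_D|$. By Serre vanishing, this subsystem is the restriction
of a linear system on $V$. Resolve the base ideal of the latter on a model in which the
birational transform $D'$ of $D$ dominates $\tilde D$, and let $mM'$ be the moving part.
Then $M'\prec L$, and $M'|_{D'}$ is equivalent to the pullback of $M$. Lifting an end of
$\tilde D$ to $D'$ gives (a).

For (b) and (c), take a nef $M\prec L$ and an end $Z$ on a model $\pi:\tilde V\to V$. By
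proposition~\ref{prop:move}, we may assume that $Z$ lies in the birational transform
$\tilde D$ of $D$. Write
$$\pi^*L-M\sim\pi^*A+F,$$
with $A$ ample on $V$ and $F\geq0$, and let $s=\mult_{\tilde D}F$. The divisor
$F-s\pi^*D$ has effective pushforward, and its negative is $\pi$-nef. So it is effective,
by the negativity lemma, and it does not contain $\tilde D$. Restricting to $\tilde D$
shows that $M|_{\tilde D}\prec(L-sD)|_D$. Hence $\deg_ZM\le\psi(s)$, which proves (b).
If $s\ge u$, then $F-u\pi^*D$ is effective as well, so $M\prec L-uD$. This proves (c).
\end{proof}

\section{Collapsing the dual complex}

\begin{thm}\label{thm:main}
Let $(Y,\Delta)$ be a $\Q$-factorial dlt pair with $K_Y+\Delta\sim0$ and
$\rd\Delta\ne0$. Let $Y\to T$ be a projective surjection with connected fibres onto an
affine variety, and let $t\in T$ be a closed point. Assume the following.
\begin{enumerate}
\item[(a)] $\rd\Delta$ is the support of an effective divisor $H$ which is nef and big
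over $T$.
\item[(b)] The components of $\rd\Delta$ lie in $Y_t$, with at most one exception $D_0$.
If $D_0$ exists, then it meets another component, and $D_0\cap Y_t$ is connected.
\item[(c)] No stratum has dimension zero.
\end{enumerate}
Then $\D(Y,\Delta)$ is collapsible.
\end{thm}

\begin{proof}
Take a log resolution which is an isomorphism over the simple normal crossing locus, blow
up its strata in order of increasing dimension, and apply lemma~\ref{lemma:dlt}. This
replaces the dual complex by its barycentric subdivision \cite[Remark 10]{dfkx}, and the
hypotheses persist with the pullback of $H$. So we can assume that $\Gamma=\D(Y,\Delta)$ is
a simplicial complex.

Let $D_i$, $i\in\Lambda$, be the components of $\rd\Delta$. We regard a face $\tau$ as a
subset of $\Lambda$, and allow $\tau=\emptyset$. Its stratum is
$V_\tau=\bigcap_{i\in\tau}D_i$, with $V_\emptyset=Y$. By (b), all minimal strata lie in
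$Y_t$. By theorem~\ref{thm:link} and (c), they have a common dimension $d>0$. Thus every
$V_\tau$ is admissible. For $i\notin\tau$, the divisor $D_i|_{V_\tau}$ is a positive multiple
of $V_{\tau\cup i}$ if $\tau\cup i$ is a face, and zero otherwise. So
lemma~\ref{lemma:restrict} applies to $V_{\tau\cup i}\subset V_\tau$.

If $V_\tau\subset Y_t$, then $\Psi(V_\tau,L)<\infty$ for all $L$. We check this by induction
on the dimension. If $V_\tau$ is a minimal stratum, then $\Psi(V_\tau,L)^d$ is at most the
volume of $L$. Otherwise use lemma~\ref{lemma:restrict}(b). Only a bounded range of $s$ occurs
in its proof, since $L-sD$ is big there. So one ample divisor on $D$ dominates all the relevant
restrictions, and induction applies.

\medskip
{\em Step 1: a general polarization.}
Fix an ample divisor $A$ on $Y$, and put $L(a)=A+\sum a_iD_i$ for $a\in\R^\Lambda$. Let $\Omega$
be the set where $L(a)$ is ample, and let $\Omega_\tau\supseteq\Omega$ be the set where
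$L(a)|_{V_\tau}$ is big. These sets are open and convex. For rational $a\in\Omega_\tau$ let
$$\Psi_\tau(a)=\Psi(V_\tau,L(a)|_{V_\tau}).$$
By homogeneity and corollary~\ref{cor:concave}, this nonnegative function is concave. So either
it is identically $\infty$, or it is finite and extends to a locally Lipschitz concave function
on $\Omega_\tau$. The first case can occur only for $\tau=\emptyset$ or $\tau=\{0\}$. By
lemma~\ref{lemma:restrict}(a),
\begin{equation}\label{eq:mono}
\Psi_\sigma\le\Psi_\tau\ \text{ on }\Omega\quad\text{whenever }\tau\subseteq\sigma.
\end{equation}

A locally Lipschitz function is differentiable almost everywhere, and its gradient vanishes at
almost every point of its zero set. Apply this to the finite $\Psi_\tau$ and their differences.
We find a real point $a\in\Omega$ at which all the finite $\Psi_\tau$ are differentiable, and at
which any two of them with the same value have the same gradient. We fix this point. For
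$c<\infty$, let
$$\F_c=\{\tau : \Psi_\tau(a)=c\}.$$
When $\F_c$ is nonempty, let $\lambda=(\lambda_i)$ be the common gradient of these $\Psi_\tau$.

\medskip
{\em Step 2: adding and removing a vertex.}
We claim that for $\tau\in\F_c$:
\begin{enumerate}
\item[(i)] if $i\notin\tau$ and $\lambda_i>0$, then $\tau\cup i$ is a face and lies in $\F_c$;
\item[(ii)] if $i\in\tau$ and $\lambda_i\ge0$, then $\tau\setminus i$ lies in $\F_c$.
\end{enumerate}
Let $e_i$ be the $i$th basis vector. In (i), $\sigma=\tau\cup i$ is a face, since otherwise
$\Psi_\tau$ would not depend on $a_i$. For small rational $u>0$,
lemma~\ref{lemma:restrict}(c) gives
$$\Psi_\tau(a)\le\max\Big\{\Psi_\tau(a-ue_i),\ \sup_{0\le s\le u}\Psi_\sigma(a-se_i)\Big\},$$
first at rational points near $a$ and then at $a$ by continuity. As $\lambda_i>0$, the first term
on the right is less than $\Psi_\tau(a)$. Letting $u\to0$, we get
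$\Psi_\tau(a)\le\Psi_\sigma(a)$, and \eqref{eq:mono} gives equality.

For (ii), concavity gives $\Psi_\tau(b')\le c+\lambda\cdot(b'-a)$ on all of $\Omega_\tau$. So for
rational $b\in\Omega$, lemma~\ref{lemma:restrict}(b) and $\lambda_i\ge0$ yield
$$\Psi_{\tau\setminus i}(b)\le\sup_{s\ge0}\Psi_\tau(b-se_i)\le c+\lambda\cdot(b-a).$$
Thus $\Psi_{\tau\setminus i}$ is finite. Letting $b\to a$, we get
$\Psi_{\tau\setminus i}(a)\le c$, and \eqref{eq:mono} again gives equality.

\medskip
{\em Step 3: if $\F_c$ is nonempty, then some $\lambda_i$ is positive.}
Write $H=\sum h_iD_i$, so that every $h_i>0$. Since $H$ is nef, the ray $a+sh$, $s\ge0$, stays in
$\Omega$. A nonnegative concave function on a ray is nondecreasing, hence $\lambda\cdot h\ge0$. So
if no $\lambda_i$ is positive, then $\lambda=0$. In that case, repeated use of (ii) shows that
$\emptyset\in\F_c$. Then $\Psi_\emptyset$ is finite and concave with zero gradient at $a$, so it is
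bounded above by $c$.

But $H$ is big, so $s_0H-A$ is equivalent to an effective divisor for some rational $s_0>0$.
Therefore
$$\Psi_\emptyset(sh)=\Psi(Y,A+sH)\ge (s/s_0)\,\Psi(Y,A),$$
which is unbounded in $s$. This is a contradiction.

\medskip
{\em Step 4: the collapse.}
By \eqref{eq:mono}, the faces with $\Psi_\tau(a)\ge c$ form a subcomplex $\Gamma_{\ge c}$. We define
$\Gamma_{>c}$ similarly. Let $c_0$ be the largest value of $\Psi_\tau(a)$ on a nonempty face.

Suppose that $c<c_0$ and that $\F_c$ is nonempty. Choose $i$ with $\lambda_i>0$. By step 2, $\F_c$ is
partitioned into pairs $(\tau,\tau\cup i)$ with $i\notin\tau$. Here $\tau\ne\emptyset$, because
$\Psi_\emptyset(a)\ge c_0$. Remove these pairs from $\Gamma_{\ge c}$ in order of decreasing dimension.
Every face of $\Gamma_{\ge c}$ containing $\tau$ belongs to $\F_c$, by \eqref{eq:mono}. Apart from
$\tau$ and $\tau\cup i$, such a face belongs to a pair of larger dimension, which has already been
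removed. So each removal is an elementary collapse, and $\Gamma_{\ge c}$ collapses to $\Gamma_{>c}$.

It follows that $\Gamma$ collapses to $\Gamma_{\ge c_0}$. If $c_0=\infty$, this is the single vertex $0$.
Otherwise (i) and step 3 show that it is a cone. In either case it is collapsible.
\end{proof}

From now on all varieties are complex, unless stated otherwise.

\begin{cor}\label{cor:proj}
Let $(X,\Delta)$ be a log Calabi-Yau pair whose non-klt locus is the support of an effective nef and
big $\Q$-Cartier divisor. If it does not have maximal intersection, then $\D(X,\Delta)$ is
collapsible. If in addition $\D(X,\Delta)$ is a PL manifold, possibly with boundary, then it is a PL ball.
\end{cor}

\begin{proof}
On a $\Q$-factorial dlt modification, the pullback of the given divisor has the reduced boundary as its
support. Apply the theorem with $T$ a point. The last assertion is Whitehead's theorem that a collapsible
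PL manifold is a ball \cite[3.28]{rs}.
\end{proof}

\begin{ex}
Neither positivity condition can be omitted. Let $Z$ be a K3 surface with a free involution. Divide
$(\PP^1)^r\times Z$, with its toric boundary, by the involution which also inverts each coordinate. The
boundary is nef but not big, and the dual complex is $\R\PP^{r-1}$. On the other hand, let $N$ be an ample
line bundle on an elliptic curve, and take the two natural sections of $\PP(\OO\oplus N)$ as boundary.
Their sum is big, but it is not the support of a nef divisor. The dual complex is $S^0$.
\end{ex}

The next statement has no positivity hypothesis.

\begin{cor}\label{cor:dichotomy}
Let $(X,\Delta)$ be a log Calabi-Yau pair which is not klt. Then either $\D(X,\Delta)$ is collapsible, or
it is PL homeomorphic to $\D(F,\Delta_F)/G$. Here $(F,\Delta_F)$ is a log Calabi-Yau pair of maximal
intersection, $\Delta_F$ is reduced, and $G$ is a finite group acting on the dual complex.
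\end{cor}

\begin{proof}
Suppose that $\D(X,\Delta)$ is not collapsible. We use \cite[Theorem 21, Corollary 23]{kx}; see also
\cite[Theorem 2.29]{ffmp}. These give a crepant birational $\Q$-factorial dlt pair and a fibration of it
over a variety $S$, with the following properties. Every stratum dominates $S$. On the generic fibre, the
boundary is reduced and is the support of a big and semiample divisor.

The generic fibre has the same dual complex as $(X,\Delta)$. By theorem~\ref{thm:main}, with $k=\C(S)$ and
$T=\Spec k$, it must have a stratum of dimension zero. So a general fibre $(F,\Delta_F)$ has maximal
intersection. The dual complex of the generic fibre is the quotient of $\D(F,\Delta_F)$ by the finite
monodromy group \cite[Lemma 28]{kx}.
\end{proof}

We turn to singularities. Let $x\in X$ be an isolated log canonical singularity of dimension $n\ge2$. We say
that it has {\em maximal type} if $\D(X,0)$ has dimension $n-1$. For index one singularities, this dimension
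is determined by the Hodge type \cite{ishii}. A {\em $\Q$-Gorenstein smoothing} is a flat morphism from a
normal variety $\X$ to a smooth curve, with $K_\X$ $\Q$-Cartier, which has $X$ as one fibre and is smooth
away from $x$.

\begin{cor}\label{cor:sing}
Let $x\in X$ be an isolated log canonical singularity which is not of maximal type, and let $\Sigma$ be the
dual complex of the fibre over $x$ in a log resolution.
\begin{enumerate}
\item If $X$ has a $\Q$-Gorenstein smoothing, then $\tilde H_*(\Sigma,\Z)=0$.
\item If $X$ is a complete intersection, then $\Sigma$ is contractible.
\end{enumerate}
\end{cor}

\begin{proof}
The homotopy type of $\Sigma$ is independent of the resolution \cite{step,payne}. By
theorem~\ref{thm:dfkx}(b), we may assume that $X$ is not klt. Shrink the smoothing $\X$ so that it is affine
and $K_\X+X\sim0$. The pair $(\X,X)$ is log canonical by inversion of adjunction \cite{kawakita}, and so $\X$
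is klt.

Let $(Y,\Delta)\to(\X,X)$ be a $\Q$-factorial dlt modification which is an isomorphism away from $x$. The
birational transform $D_0$ of $X$ is a crepant dlt model of $X$, and its fibre over $x$ is connected. As $X$
is neither klt nor of maximal type, the minimal strata in $D_0$ lie over $x$ and have positive dimension. By
theorem~\ref{thm:link}, no stratum of $Y$ is a point. The pullback of $X$ has support $\rd\Delta$, and it is
nef and big over $\X$. So theorem~\ref{thm:main}, with $T=\X$, shows that $\D(Y,\Delta)$ is contractible.

Take a log resolution of $(Y,\Delta)$ which is an isomorphism away from $x$, and on which the fibre over $x$
is a divisor $E$. Let $\tilde X$ be the birational transform of $X$. The complex $\D(\tilde X+E)$ is the
mapping cone of
$$\Sigma\simeq\D(E|_{\tilde X})\to\D(E).$$
This cone is contractible by theorem~\ref{thm:dfkx}(a), and $\D(E)$ is contractible by
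theorem~\ref{thm:dfkx}(b). This proves (1).

An isolated complete intersection has a smoothing whose total space is a complete intersection, so (1) applies
to it. If $n=2$, then $\Sigma$ is an acyclic graph, hence a tree. If $n\ge3$, the link of $x$ is simply
connected \cite{hamm}. Its fundamental group surjects onto that of the exceptional divisor, and hence onto
$\pi_1(\Sigma)$. So $\Sigma$ is acyclic and simply connected, which proves (2).
\end{proof}

Finally, consider a smooth projective family $X^\circ$ of $n$-dimensional varieties with trivial canonical
class over a punctured curve $C\setminus\{0\}$. Its {\em essential skeleton} is the dual complex of the central
fibre of a minimal dlt model \cite{nx}. The degeneration is {\em maximal} if the skeleton has dimension $n$.

\begin{cor}\label{cor:deg}
Suppose that $n\ge2$, and that $X^\circ$ is a fibrewise anticanonical divisor in a smooth projective family
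$P^\circ\to C\setminus\{0\}$ whose fibres have nef and big anticanonical class. If the degeneration is not
maximal, then its essential skeleton has the integral homology of a point. If moreover the fibres of $X^\circ$
are simply connected, then the skeleton is contractible.
\end{cor}

\begin{proof}
We shrink $C$ around $0$ freely. On any extension of $P^\circ$ over $C$, we write $X$ for the closure of
$X^\circ$, $\Phi$ for the fibre over $0$, and $\Delta=X+\Phi_{red}$.

Start with a smooth projective extension on which $\Delta$ has simple normal crossings. Then $K+\Delta$ is
equivalent to an effective divisor supported on a proper subset of the components of $\Phi$. By
\cite[Theorem 1.8]{birkar}, a minimal model program contracts this divisor. We reach a $\Q$-factorial dlt
extension with $K+\Delta\sim0$.

Next we make $X$ nef. Since $X$ is semiample on the generic fibre, there is an effective $X'\sim X$ not
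containing $X$. For $0<\epsilon\ll\eta\ll1$, the boundary
$$\Theta=\Delta-\eta\Phi-\epsilon X+2\epsilon X'$$
is klt and big, and $K+\Theta\sim\epsilon X$. By \cite{bchm}, a minimal model program for $\Theta$ leads to an
extension on which $X$ is nef. It does not change the generic fibre, and the pair with boundary $\Delta$
remains log canonical. Let $(Y,\Delta)$ be a $\Q$-factorial dlt modification, isomorphic to it over
$C\setminus\{0\}$. The pullback of $X+\Phi$ is nef and big over $C$, with support $\Delta$.

By adjunction, $D_0=X\subset Y$ is a minimal dlt model of $X^\circ$. Its minimal strata have positive
dimension because the degeneration is not maximal. Hence theorems~\ref{thm:link} and~\ref{thm:main}, with
$T=C$, show that $\D(Y,\Delta)$ is contractible.

Pass to a log resolution of $(Y,\Delta)$ which is an isomorphism over $C\setminus\{0\}$. There $\D(X+\Phi)$ is
the mapping cone of $\D(\Phi|_X)\to\D(\Phi)$, and it is contractible by theorem~\ref{thm:dfkx}(a). The fibres of
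$P^\circ$ are rationally connected \cite{zhang}, so $\D(\Phi)$ is contractible by theorem~\ref{thm:dfkx}(b).
Thus $\D(\Phi|_X)$ is acyclic. It is homotopy equivalent to the essential skeleton, again by
theorem~\ref{thm:dfkx}(a).

Suppose that the fibres of $X^\circ$ are simply connected. Over a small punctured disc, $X^\circ$ then has cyclic
fundamental group. This group surjects onto the fundamental group of the central fibre of the smooth variety
$X$, and hence onto that of $\D(\Phi|_X)$. The last group is therefore cyclic and perfect, so it is trivial.
\end{proof}

\end{document}
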